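\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lie}{\pounds}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\swap}{(N\leftrightarrow M)}

\begin{document}

\begin{center}
{\LARGE\bfseries Geometrodynamics Regained without Ultralocality}\\[1em]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We determine the Hamiltonian constraints that represent the algebra of hypersurface deformations on the ADM phase space, in every spatial dimension $n\geq3$. The constraint may be any analytic function of the metric, the momentum and finitely many spatial derivatives of both, provided that it admits a maximally symmetric vacuum. Near that vacuum the solutions are exactly the Lovelock constraints, modified by a canonical shift of the momentum and by a family of terms that are at least quadratic in the constraints. This family is labelled by one free function of one variable. It follows that the uniqueness theorem of Hojman, Kucha\v{r} and Teitelboim fails for the constraint itself when their hypothesis of ultralocality is dropped, but that for $n=3$ the field equations must still be Einstein's. If the constraint is polynomial in the momentum and its derivatives, then in every dimension it is the ADM constraint, up to the canonical shift.
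\end{abstract}

\section{Introduction}

In the Hamiltonian form of general relativity~\cite{Dirac,ADM} the gravitational field is described by a metric $q_{ab}$ on a hypersurface $\Sigma$ and by its momentum $\pi^{ab}$. These are subject to the momentum constraint $\Hs_a=-2q_{ac}D_b\pi^{bc}$ and to a Hamiltonian constraint $\Hs$. General covariance is encoded in the Poisson brackets of $D[\vec N]=\int N^a\Hs_a$ and $H[N]=\int N\Hs$:
\begin{gather}
\{D[\vec N],D[\vec M]\}=D\big[[\vec N,\vec M]\big]\,,\qquad
\{D[\vec N],H[M]\}=H[\Lie_{\vec N}M]\,,\label{eq:kinematic}\\
\{H[N],H[M]\}=\int q^{ab}\,\Hs_a\,(N\pd_bM-M\pd_bN)\,.\label{eq:Dirac}
\end{gather}
The path from the Einstein--Hilbert action to these relations is laid out by Corichi and N\'u\~nez~\cite{CN}.

The same relations govern the deformations of a spacelike hypersurface in any spacetime~\cite{Teitelboim}, and one may ask whether the path can be travelled backwards. Hojman, Kucha\v{r} and Teitelboim (HKT) showed that in three dimensions it can: the algebra leads back to the ADM constraint~\cite{HKT}. This is the result described in Sec.~5.4 of~\cite{CN}. Their proof assumes that $\Hs$ is even in the momentum, a condition that Kucha\v{r} removed~\cite{Kuchar}. Both proofs need $\Hs$ to be \emph{ultralocal} in the momentum, that is, free of spatial derivatives of $\pi^{ab}$. This property is not obtained from the algebra. It comes from a separate postulate, that $q_{ab}$ changes as the metric of an embedded hypersurface does. Farkas and Martinec remarked that without it the analysis would probably be intractable~\cite{FM}.

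Later work has relaxed the algebra at the price of restricting the constraint. Farkas and Martinec~\cite{FM} ask only that the constraints be first class, and take an ultralocal kinetic term quadratic in the momentum. Gomes and Shyam~\cite{GS} allow derivatives of the momentum, in quadratic terms added to the ADM constraint. In higher dimensions the theories of Lovelock~\cite{Lovelock} also represent the algebra, as shown by Teitelboim and Zanelli~\cite{TZ}. We know of no earlier proof that they are the only ones, even in the ultralocal case.

In this paper we keep the algebra and solve~\eqref{eq:Dirac} in all dimensions $n\geq3$, for constraints that are analytic near a maximally symmetric vacuum. We assume neither ultralocality nor a bound on the degree in the momentum. Nor do we assume invariance under time reversal or parity, or that the Legendre transformation is invertible.

Section~\ref{sec:conceptual} states the result and explains the ideas behind it. Section~\ref{sec:formal} gives the proof. In Sec.~\ref{sec:applications} we draw the consequences and discuss the limits of the result.

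\paragraph{Conventions.}
We follow~\cite{CN}, except that $\Sigma$ is an oriented manifold of dimension $n\geq3$ and that its curvature $R_{abcd}$ carries no superscript. The derivative operator of $q_{ab}$ is $D_a$, its determinant is $q$, and a dot denotes contraction. Integrals are over $\Sigma$, and in each of them at least one test function has compact support. We abbreviate
\[
Z^a\equiv q^{ab}\Hs_b=-2D_b\pi^{ab}\,,\qquad S_{abc}\equiv D_{(a}\pi_{bc)}\,,\qquad
\omega_a\equiv\omega_a(N,M)\equiv N\pd_aM-M\pd_aN\,,
\]
so that the right-hand side of~\eqref{eq:Dirac} is $\int Z\cdot\omega$.

\section{Conceptual Development}\label{sec:conceptual}

We first specify the constraints to be considered. The \emph{jet} of a field at a point is the collection of its derivatives there, including its value. We make two assumptions.
\begin{enumerate}
\item[1)] $\Hs$ is a scalar density of weight one. It is given in all oriented charts by the same function of $q_{ab}$, $\pi^{ab}$ and finitely many of their derivatives.
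\item[2)] There is a metric $\bar q_{ab}$ of constant curvature such that $\Hs$ is real analytic near the jet of the data $(\bar q_{ab},\pi^{ab}=0)$. On these data $\Hs=0$, and $\{q_{ab},H[N]\}=0$ for $N=1$.
\end{enumerate}
The first assumption takes care of~\eqref{eq:kinematic}. The second says that the theory has a homogeneous and isotropic solution that is momentarily at rest, which we call the \emph{vacuum}. General relativity has one for every value of the cosmological constant, namely a time-symmetric slice of Minkowski, de Sitter or anti-de Sitter spacetime. A vacuum with $\pi^{ab}=c\sqrt q\,q^{ab}$, $c$ constant, is brought to this form by the canonical transformation that subtracts $c\sqrt q\,q^{ab}$ from the momentum. All our statements refer to a neighbourhood of the vacuum jet.

The general solution has three ingredients. The first is a Lovelock polynomial,
\begin{equation}\label{eq:W}
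W(R)=\sum_{0\leq2k\leq n}c_kL_k(R)\,,\qquad
L_k(R)=2^{-k}\,\delta^{a_1b_1\dots a_kb_k}_{c_1d_1\dots c_kd_k}\,
R_{a_1b_1}{}^{c_1d_1}\cdots R_{a_kb_k}{}^{c_kd_k}\,,
\end{equation}
such that $W=0$ and $\dd W\neq0$ at the curvature $\bar R$ of the vacuum. Here $L_0=1$ and $L_1$ is the scalar curvature. The corresponding Lovelock constraint is
\begin{equation}\label{eq:HW}
\Hs_W(q,\pi)=-\sqrt q\;W(R+K\wedge K)\,,\qquad (K\wedge K)_{abcd}=K_{ac}K_{bd}-K_{ad}K_{bc}\,,
\end{equation}
where $K_{ab}$ is expressed in terms of $\pi^{ab}$ by Eq.~\eqref{eq:piW} below. For $W=L_1$ this is the ADM constraint.

The second ingredient is a symmetric tensor density $E^{ab}$, built analytically and covariantly from a finite jet of the metric. It vanishes at $\bar q_{ab}$, it satisfies $D_bE^{ab}=0$, and its linearization is formally self-adjoint. We call such an object a \emph{canonical shift}. Functional derivatives of invariant local functionals of the metric have the last two properties.

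The third ingredient is an analytic function $f(h,z)$ that satisfies
\begin{equation}\label{eq:PDE}
\mathcal T[f]\equiv f_h^2+f_z\,(f-2zf_z)=1\,,\qquad f(0,0)=0\,,\qquad f_h(0,0)=1\,,
\end{equation}
where subscripts denote partial derivatives. By the Cauchy--Kovalevskaya theorem there is exactly one solution for each analytic function $f(0,z)$ that vanishes at $z=0$. The choice $f(0,z)=0$ gives $f=h$.

\medskip
\noindent\textbf{Theorem.} \emph{A constraint $\Hs$ that satisfies 1) and 2) obeys~\eqref{eq:Dirac} if and only if}
\begin{equation}\label{eq:main}
\Hs=\sqrt q\;f(h,z)\,,\qquad h=\frac{\Hs_W(q,\pi-E)}{\sqrt q}\,,\qquad z=\frac{q^{ab}\Hs_a\Hs_b}{2q}\,,
\end{equation}
\emph{with $W$, $E^{ab}$ and $f$ as above.}
\medskip

The proof rests on an expansion in powers of the momentum constraint. Because the right-hand side of~\eqref{eq:Dirac} contains the metric, the Jacobi identity imposes a \emph{linear} condition on $\Hs$. This condition implies that $\Hs=F+\Phi$, where $F$ contains derivatives of the momentum only through $S_{abc}$ and $\Phi$ is at least quadratic in $Z^a$ and its derivatives. It also restricts the leading term of $\Phi$ so strongly that $F$ obeys a closed equation. This equation is~\eqref{eq:Dirac} with the metric rescaled by an unknown factor.

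The vacuum enters at the next step. Near it, normal deformations that leave the metric at a point unchanged can move $\pi^{ab}$ and $S_{abc}$ in every direction, and yet they leave $\pd F/\pd S_{abc}$ invariant. From this we deduce that $F$ is ultralocal. We can then expand $F$ in powers of the momentum, in the manner of~\cite{HKT,Kuchar}, and we find that it is a function of a Lovelock constraint. Finally, we show that $F$ determines $\Phi$ order by order.

Functions of $h$ and $z$ have been studied before for a different purpose, that of making the Hamiltonian constraints commute~\cite{BK,KR,Markopoulou}. The expression $\mathcal T[f]$ is due to Markopoulou~\cite{Markopoulou}, who solved $\mathcal T[f]=0$. The idea of using the Jacobi identity to restrict the transformation of the metric appears in~\cite{BBY}.

\section{Formal Development}\label{sec:formal}

\subsection{Local Functions and Symbols}

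A \emph{local function} is an analytic function of a finite jet of $(q_{ab},\pi^{ab})$, defined near the vacuum jet. For a fixed metric, the components of $\pi^{ab}$, $S_{abc}$, $Z^a$ and of the symmetrized derivatives of $Z^a$ are independent linear functions of the jet of $\pi^{ab}$. Indeed, the equation $-2D_b\pi^{ab}=Z^a$ can be solved order by order at a point, and at lowest order it can be solved with $S_{abc}=0$. We complete these functions to a system of linear coordinates.

Let $I$ be the ideal generated by the jet of $Z^a$. A local function lies in $I^m$ when it vanishes to order $m$ in these coordinates. Its \emph{leading part} is its class modulo $I^{m+1}$. This is a homogeneous polynomial of degree $m$ in the jet of $Z^a$, whose coefficients are local functions modulo $I$, and in it $Z^a$ may be treated as an independent field. By analyticity, local functions modulo $I$ have no zero divisors, and a function that lies in every $I^m$ vanishes.

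The operator $D_a$ preserves each $I^m$. An integral that is multilinear in some test functions is said to vanish modulo $I^m$ if, once one test function has been freed of derivatives, all its coefficients lie in $I^m$. Its functional derivatives then vanish modulo $I^{m-1}$.

The \emph{symbol} of a multilinear differential expression is obtained by keeping the terms with the largest number of derivatives, and replacing the derivatives of each argument by a covector. The linearization of a local function $F$ is denoted by $\ell_F$, and a star denotes the formal adjoint. Given a point $x$, we write $M\in\mm$ if $M(x)=0$, and $M\in\mm^2$ if $\pd_aM(x)=0$ as well.

Two formulas will be used repeatedly. If $v(R)$ is a scalar function of the curvature tensor, then $\delta(\sqrt q\,v)=G_v^{abcd}D_cD_d\,\delta q_{ab}$ up to terms without derivatives of $\delta q_{ab}$. The tensor density $G_v^{abcd}$ is symmetric in each pair of indices and is determined by
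\begin{equation}\label{eq:Gv}
G_v^{abcd}\,e_ae_b\,\xi_c\xi_d=-\tfrac12\sqrt q\;\dd v\big[(\xi\wedge e)^2\big]\,.
\end{equation}
Here $(\xi\wedge e)^2$ is the tensor square of $\xi_ae_b-\xi_be_a$. Such squares span the space of algebraic curvature tensors. For $v=L_1$, $G_v$ is the DeWitt supermetric. Secondly, for any $\Gamma^{abcd}$ symmetric in each pair and any symmetric $K_{ab}$, integration by parts gives
\begin{equation}\label{eq:parts}
\int N\,\Gamma^{abcd}D_cD_d(2MK_{ab})-\swap
=2\int\omega_c\big(\Gamma^{abcd}D_dK_{ab}-K_{ab}D_d\Gamma^{abcd}\big)\,.
\end{equation}

\subsection{Construction of the Solutions}\label{sec:construction}

We begin by showing that~\eqref{eq:main} is a solution. The closure of the Lovelock constraints is known~\cite{TZ}, and we recall the argument in order to fix the normalization. Write $G_W(R+K\wedge K)=\sum_jG_j$ and $\Hs_W=\sum_j\Hs_W^{(j)}$, where the $j$-th terms have degree $2j$ in $K_{ab}$. With $\mathcal L=\sum_j\Hs_W^{(j)}/(2j-1)$, the momentum is defined by
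\begin{equation}\label{eq:piW}
\pi^{cd}=\frac12\frac{\pd\mathcal L}{\pd K_{cd}}=\sum_j\frac{G_j^{abcd}K_{ab}}{2j+1}\,.
\end{equation}
At the vacuum $G_0$ is a non-zero multiple of the supermetric, so this relation can be inverted. Since $\Hs_W=2\pi\cdot K-\mathcal L$, we have $\pd\Hs_W/\pd\pi^{ab}=2K_{ab}$, and the bracket of two constraints is~\eqref{eq:parts} with $\Gamma=\sum_jG_j/(2j-1)$. The antisymmetry in~\eqref{eq:W} and the Bianchi identity give $K_{ab}D_dG_j^{abcd}=2j\,G_j^{abcd}D_dK_{ab}$. The bracket is therefore
\[
-2\int\omega_c\sum_jG_j^{abcd}D_dK_{ab}=-2\int\omega_c\,D_d\pi^{cd}=\int Z\cdot\omega\,.
\]
The map $\pi\to\pi-E$ is canonical and preserves $q_{ab}$ and $Z^a$, so $\sqrt q\,h$ also obeys~\eqref{eq:Dirac}.

Now let $\Hs=\sqrt q\,f(h,z)$ with $f$ arbitrary, and put $u^a=f_zZ^a/\sqrt q$. At a given point of phase space, $H[N]$ has the same differential as $C_N+D[N\vec u]$, where $C_N=\int Nf_h\,(\sqrt q\,h)+\int N\theta^{ab}q_{ab}$ for some $\theta^{ab}$, and where $f_h$, $u^a$ and $\theta^{ab}$ are frozen at their values at that point. Because $h$ is ultralocal, the terms with $\theta^{ab}$ cancel in $\{C_N,C_M\}$, which equals $\int f_h^2\,Z\cdot\omega$. Using~\eqref{eq:kinematic},
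\begin{equation}\label{eq:Tbracket}
\begin{split}
\{H[N],H[M]\}&=\{C_N,C_M\}+\{D[N\vec u],H[M]\}+\{H[N],D[M\vec u]\}-\{D[N\vec u],D[M\vec u]\}\\
&=\{C_N,C_M\}+\int(u\cdot\omega)\,(\Hs-u\cdot Z)=\int\mathcal T[f]\;Z\cdot\omega\,.
\end{split}
\end{equation}
This agrees with Eq.~(27) of~\cite{Markopoulou}, and it proves one half of the theorem. In the rest of this section $\Hs$ is an arbitrary solution of~\eqref{eq:Dirac} that satisfies 1) and 2).

\subsection{The Jacobi Identity}

Let $k_{ab}(L)=\delta H[L]/\delta\pi^{ab}$. We take the bracket of~\eqref{eq:Dirac} with $H[L]$ and sum over the cyclic permutations of $N,M,L$. Note that
\begin{equation}\label{eq:trivial}
\cyc L\,\omega_a(N,M)=0\,,\qquad \cyc\pd_{(a}L\;\omega_{b)}(N,M)=0\,.
\end{equation}
By the second identity the terms that come from the variation of $\Hs_a$ cancel. Those that come from the variation of $q^{ab}$ give
\begin{equation}\label{eq:Jacobi}
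\int Z^aJ_a=0\,,\qquad J_a\equiv\cyc k_{ab}(L)\,\omega^b(N,M)\,.
\end{equation}
This condition is linear in $\Hs$.

Varying~\eqref{eq:Jacobi} with respect to $\pi^{ab}$ we find $D_{(a}J_{b)}\equiv0$ modulo $I$. If $j_a$ is the symbol of $J_a$ modulo $I$, and $\eta$ is the sum of the covectors of the three test functions, then $\eta_{(a}j_{b)}=0$. Hence $j_a=0$, which means that $J_a\equiv0$ modulo $I$.

Let us evaluate this identity at $x$. For $L\in\mm^2$ only one of its three terms survives, and $\omega(N,M)$ is arbitrary, so that $k_{ab}(L)\equiv0$ at $x$. Thus $k_{ab}$ is a first-order operator modulo $I$. For $N=1$ and $L,M\in\mm$ we get $k_{ab}(L)D^bM\equiv k_{ab}(M)D^bL$, so the coefficient of $D^cL$ in $k_{ab}(L)$ is totally symmetric.

Passing to the adjoint, we see that where the jet of $Z^a$ vanishes, the differential of $\Hs$ at fixed metric is a combination of $\dd\pi^{ab}$ and $\dd S_{abc}$. Its derivatives with respect to all the other coordinates, including the jet of $Z^a$, vanish there. Therefore
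\begin{equation}\label{eq:split}
\Hs=F+\Phi\,,\qquad \Phi\in I^2\,,
\end{equation}
where $F$ depends only on $\pi^{ab}$, $S_{abc}$ and the jet of the metric. The decomposition is unique, so both terms are scalar densities. By~\eqref{eq:trivial}, $F$ satisfies~\eqref{eq:Jacobi} exactly, and hence so does $\Phi$. Every density $\sqrt q\,f(h,z)$ also satisfies~\eqref{eq:Jacobi}, since for it the part of $Z^ak_{ab}(L)\omega^b$ that contains $DL$ is proportional to $(Z\cdot DL)(Z\cdot\omega)+Z^2\,DL\cdot\omega$.

\subsection{Terms of Higher Order in the Momentum Constraint}\label{sec:higher}

Let $\Psi\in I^m$, with $m\geq2$, be a scalar density that satisfies~\eqref{eq:Jacobi}. Let $\psi$ be its leading part, and $\ell_\psi$ the linearization of $\psi$ with respect to $Z^a$. We shall establish two facts.
\begin{enumerate}
\item[(a)] \emph{If $F\not\equiv0$ modulo $I$ and the operator $M\mapsto\ell_\psi(F\,DM)$ is self-adjoint, then $\psi=0$.}
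\item[(b)] \emph{If $m=2$, then $\psi=t_{ab}Z^aZ^b+A_{abc}Z^aD^bZ^c$ with $A_{abc}$ totally antisymmetric. If moreover $A_{abc}=0$, then $t_{ab}=t\,q_{ab}$.}
\end{enumerate}

Equation~\eqref{eq:Jacobi} involves the change of $\Psi$ under $\delta\pi^{ab}=-Z^{(a}w^{b)}$, with $w=\omega$. The change of the coefficients of $\psi$ lies in $I$ and does not contribute at leading order. Thus
\begin{equation}\label{eq:cyclic}
\cyc\int L\;\mathcal R\big(\omega(N,M)\big)=0\,,\qquad
\mathcal R(w)\equiv\ell_\psi\big(D_b(Z^aw^b+Z^bw^a)\big)\,.
\end{equation}
Suppose that $\psi\neq0$. Let $s$ be the order of $\ell_\psi$, let the covector $g(\eta)$ be its symbol, and put $\gamma=g\cdot Z$. The symbol of $\mathcal R$ is
\begin{equation}\label{eq:r}
r(\eta)=\gamma\,\eta+(Z\cdot\eta)\,g\,,\qquad\text{and we set}\qquad
\phi\equiv r\cdot\eta=\eta^2\gamma+(Z\cdot\eta)(g\cdot\eta)\,.
\end{equation}
It has degree $s+1$. It is not zero, because $r\cdot Z=2(Z\cdot\eta)\gamma$ shows that $r=0$ would imply $\gamma=0$ and then $g=0$. With the covectors $\xi$, $-\eta-\xi$ and $\eta$ assigned to $N$, $M$ and $L$, the symbol of~\eqref{eq:cyclic} gives
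\begin{equation}\label{eq:symbol}
-r(\eta)\cdot(\eta+2\xi)+r(\xi)\cdot(2\eta+\xi)+(-1)^{s+1}\,r(\eta+\xi)\cdot(\xi-\eta)=0\,.
\end{equation}
There are three cases.

If $s=0$, Eq.~\eqref{eq:symbol} says that the linear map $r$ is symmetric. Hence $g$ is parallel to $Z$.

If $s$ is odd, setting $\xi=0$ gives $\phi=0$. For $s\geq3$ the terms quadratic in $\xi$ then give Killing's equation $\xi^a\xi^b\,\pd r_b/\pd\eta^a=0$, whose solutions are at most linear. Thus $s=1$. Now $\phi=0$ shows that $\eta^2$ divides $g\cdot\eta$, so that $g\cdot\eta=c\,\eta^2$ and $\gamma=-c\,Z\cdot\eta$. Putting $\eta=Z$ we find $c=0$. Therefore
\begin{equation}\label{eq:s1}
g_a=A_{ab}\,\eta^b\,,\qquad A_{ab}=-A_{ba}\,,\qquad A_{ab}Z^b=0\,.
\end{equation}

If $s\geq2$ is even, the terms linear in $\xi$ give $\pd\phi/\pd\eta=4r$. Contracting with $\eta$ we get $(s+2)\phi=4\phi$, so that $s=2$. We record this relation together with its contraction with $Z$:
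\begin{equation}\label{eq:s2}
\frac{\pd\phi}{\pd\eta}=4r\,,\qquad Z\cdot\frac{\pd\phi}{\pd\eta}=8\,(Z\cdot\eta)\,\gamma\,.
\end{equation}

We can now prove (a), using the fact that a non-zero scalar operator of odd order is not self-adjoint. For $s=0$ this gives $Fg=0$ at once. For $s=2$ it gives $g\cdot\eta=0$. Then $\phi=\eta^2\gamma$, and~\eqref{eq:s2} becomes $\eta^2\,Z\cdot\pd\gamma/\pd\eta=6(Z\cdot\eta)\gamma$. It follows that $\gamma=c\,\eta^2$ with $2c=6c$, so that $\phi=0$ and $r=0$. For $s=1$, the antisymmetry in~\eqref{eq:s1} removes the second derivatives of $M$, and
\[
\ell_\psi(F\,DM)=(\mathcal Y_c\psi)\,D^cM\,,\qquad
\mathcal Y_c\equiv F\frac{\pd}{\pd Z^c}+D_bF\frac{\pd}{\pd(D_bZ^c)}\,.
\]
Hence $\mathcal Y_c\psi=0$, and differentiation with respect to $DZ$ gives $\mathcal Y_cA_{ab}=0$. Applying $\mathcal Y_c$ to $A_{ab}Z^b=0$ we get $FA_{ac}=0$. Each case contradicts $g\neq0$, and (a) follows.

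For (b) we must exclude $s=2$. When $m=2$, $g$ is the sum of a part linear in $Z^a$ and a part linear in its derivatives. Each part satisfies~\eqref{eq:s2} separately, with $\phi$ respectively quadratic or linear in the undifferentiated $Z^a$. On the hyperplane $Z\cdot\eta=0$ the gradient of $\phi$ is parallel to $\eta$, so that $\phi=c(Z)(\eta^2)^2$ and $\gamma=c(Z)\,\eta^2$ there. Since $n\geq3$, any two vectors $Z$ are orthogonal to a common $\eta$. Thus $c$ is a quadratic (or linear) form on every plane, and hence on the whole space. By~\eqref{eq:s2}, $\phi-c\,(\eta^2)^2$ vanishes to second order at $Z\cdot\eta=0$, so that
\[
\phi=c(Z)\,(\eta^2)^2+(Z\cdot\eta)^2\,b(\eta)\,,
\]
with $b=0$ in the linear case. Inserting this in the second equation of~\eqref{eq:s2} we obtain $Z^2\,b(\eta)=2c(Z)\,\eta^2$ whenever $Z\cdot\eta=0$. In the linear case this gives $\phi=0$. In the quadratic case it gives $c=\lambda Z^2$ and $b=2\lambda\eta^2$, where $\lambda$ is a local function modulo $I$. Therefore
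\begin{equation}\label{eq:candidate}
\phi=\lambda\big[(\eta^2)^2Z^2+2\eta^2(Z\cdot\eta)^2\big]\,,\qquad
\psi=\lambda\big(Z_aD_bD^bZ^a+\tfrac12Z^aD_aD_bZ^b\big)+\psi'\,,
\end{equation}
where $\psi'$ depends on the jet of $Z^a$ only through $Z^a$ and $D_bZ^a$.

This candidate is eliminated at the next order. Setting $N=1$ in~\eqref{eq:cyclic} shows that $M\mapsto\mathcal R(DM)$ differs from its adjoint by a first-order operator. If $r_2(\eta)$ represents the terms of $\mathcal R$ with two derivatives, the terms of third order in this difference give
\begin{equation}\label{eq:sub}
r_2\cdot\eta=\tfrac12\,D_c\frac{\pd\phi}{\pd\eta_c}\,.
\end{equation}
We keep the terms linear in $DZ$ and evaluate them at $D_cZ^a=\xi_cY^a$. Let $g'_a(\eta)$ be the corresponding part of $\eta_c\,\pd\psi'/\pd(D_cZ^a)$. It is linear in $\eta$ and independent of $Z$. Omitting the dots in scalar products, the two sides of~\eqref{eq:sub} are
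\begin{align*}
\text{left}&=g'\cdot\big[\eta^2Z+(Z\eta)\eta\big]
+\lambda\big[3\eta^2(\eta\xi)(ZY)+3(\eta\xi)(Z\eta)(Y\eta)+2\eta^2(Z\eta)(Y\xi)+\eta^2(Z\xi)(Y\eta)\big]\,,\\
\text{right}&=\lambda\big[4\eta^2(\eta\xi)(ZY)+4(\eta\xi)(Z\eta)(Y\eta)+2\eta^2(Z\eta)(Y\xi)+2\eta^2(Z\xi)(Y\eta)\big]\,.
\end{align*}
The vector $\eta^2Z+(Z\eta)\eta$ is arbitrary, so the equality determines $g'$:
\[
g'=\lambda\Big[(\eta\xi)\,Y+(\eta Y)\,\xi-\frac{(\eta\xi)(\eta Y)}{2\eta^2}\,\eta\Big]\,.
\]
This is linear in $\eta$ only if $\lambda=0$. Hence $s\leq1$. In~\eqref{eq:s1}, $A_{ab}$ is now linear in $Z$ and $DZ$, and the condition $A_{ab}Z^b=0$ forces it to be the contraction of $Z$ with a totally antisymmetric tensor. If this tensor vanishes we are in the case $s=0$, where $t_{ab}Z^b$ is parallel to $Z_a$ for every $Z$. This proves (b).

\subsection{The Reduced Bracket}

We return to the full equation~\eqref{eq:Dirac}. If $\Psi\in I^m$ with $m\geq2$, then modulo $I^m$ the functional $\Psi[N]$ generates the diffeomorphism along the vector field $\ell_\psi^*(N)$. It follows from~\eqref{eq:kinematic} that, for any scalar density $C$,
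\begin{equation}\label{eq:expansion}
\{(C+\Psi)[N],(C+\Psi)[M]\}\equiv\{C[N],C[M]\}+\int\big[N\ell_\psi(C\,DM)-M\ell_\psi(C\,DN)\big]\pmod{I^m}\,.
\end{equation}
We apply this to~\eqref{eq:split}. It shows first that $F\neq0$, and therefore that $F\not\equiv0$ modulo $I$. With (b) and an integration by parts it gives
\begin{equation}\label{eq:w}
\{F[N],F[M]\}\equiv\int Z\cdot w\pmod{I^2}\,,\qquad
w_c=\tau_{ca}\,\omega^a-2FA_{abc}\,D^aN\,D^bM\,,
\end{equation}
where $\tau_{ab}$ is a tensor that reduces to $q_{ab}-2Ft_{ab}$ if $A_{abc}=0$.

From now on $X_M=\{\,\cdot\,,F[M]\}$, and $k_{ab}$ refers to $F$. With $P=\pd F/\pd\pi$ and $Q=\pd F/\pd S$,
\begin{equation}\label{eq:k}
k_{ab}(N)=X_Nq_{ab}=NP_{ab}-D^c(NQ_{abc})\,.
\end{equation}
The bracket of $q_{ab}$ with~\eqref{eq:w} is
\begin{equation}\label{eq:commutator}
X_Mk_{ab}(N)-X_Nk_{ab}(M)\equiv2D_{(a}w_{b)}\pmod I\,.
\end{equation}
Take $M\in\mm^2$, so that $k_{ab}(M)$ and $X_Nk_{ab}(M)$ vanish at $x$. If also $N\in\mm$, then $\omega_a$ vanishes to second order at $x$, and~\eqref{eq:commutator} reduces to
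\[
X_MQ_{abc}\equiv4F\,A_{ce(a}D_{b)}D^eM\,.
\]
The left-hand side is totally symmetric, while the total symmetrization of the right-hand side is zero. Both sides therefore vanish. Since the Hessian of $M$ is arbitrary, $A_{abc}\equiv0$. By (b) we arrive at
\begin{equation}\label{eq:reduced}
\{F[N],F[M]\}\equiv\int\tau\,Z\cdot\omega\pmod{I^2}\,,\qquad \tau=1-2tF\,.
\end{equation}
Using~\eqref{eq:commutator} once more, now with $N=1$, we have at $x$
\begin{equation}\label{eq:bending}
X_MQ_{abc}\equiv0\,,\qquad X_Mk_{ab}(1)\equiv2\tau\,D_aD_bM\pmod I\,,\qquad\text{for all }M\in\mm^2\,.
\end{equation}

\subsection{Ultralocality}

We now prove that $Q_{abc}=0$. Consider first the vacuum itself, where $F=0$ and $\tau=1$. Symmetric tensors of rank three have no irreducible $SO(n)$ component in common with scalars or with symmetric tensors of rank two. Hence $Q$ and the mixed second derivative $F_{\pi S}$ vanish at the vacuum. By assumption 2), $P$ vanishes there too, and so $X_Mq_{ab}=0$ for every $M$.

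Let $U^{ab}(M)$ be the value of $X_M\pi^{ab}$ on the vacuum. This operator is not zero, by the second equation of~\eqref{eq:bending}. It is divergence-free, since $X_M\Hs_a=F\pd_aM=0$. Its symbol is thus isotropic and transverse, and must have the form
\[
u\,(\mu^2)^l\,(\mu^a\mu^b-\mu^2q^{ab})\,,\qquad u\neq0\,,\quad l\geq0\,.
\]
The tensors $\mu_a\mu_b-\mu^2q_{ab}$ span the symmetric tensors of rank two, and their symmetrized products with $\mu_c$ span those of rank three. To see the latter, note that a symmetric $T_{abc}$ orthogonal to all these products satisfies $T_{abc}=q_{(ab}T_{c)d}{}^d$. Taking the trace gives $(n-1)T_{cd}{}^d=0$, and so $T_{abc}=0$.

On the vacuum $X_MQ=F_{SS}\cdot DU(M)$. By~\eqref{eq:bending} this operator has order at most one, and the spanning property gives $F_{SS}=0$. The second equation of~\eqref{eq:bending} now reads $F_{\pi\pi}\cdot U(M)=2\,DDM$ for $M\in\mm^2$. Therefore $F_{\pi\pi}$ is invertible at the vacuum, and $l=0$. As $M$ ranges over $\mm^2$, the vacuum values of $(X_M\pi^{ab},X_MS_{abc})$ at $x$ are then arbitrary: the second derivatives of $M$ control the first entry and the third derivatives control the second.

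Suppose that $Q\neq0$, and let $Q^{(j)}$, $j\geq1$, be the first non-zero homogeneous term of its Taylor series at the vacuum. The term of degree $j-1$ in $X_MQ$ is the derivative of $Q^{(j)}$ along the vacuum value of $X_M$. It does not involve the jet of $Z^a$, so by~\eqref{eq:bending} it vanishes for $M\in\mm^2$. Hence $Q^{(j)}$ depends only on the jet of the metric.

Choose a perturbation $\delta q_{ab}$ on which $Q^{(j)}$ does not vanish at $x$, and put $q_{ab}=\bar q_{ab}+\epsilon\,\delta q_{ab}$. Since $F_{\pi\pi}$ is invertible and $F_{\pi S}=0$ at the vacuum, the equation $P_{ab}=0$ can be solved for $\pi^{ab}$ as a formal power series in $\epsilon$. Along this family of data,~\eqref{eq:k} gives
\[
\{F[N],F[M]\}=\int k(N)\cdot X_M\pi-\swap
=\epsilon^j\Big[\int N\,Q^{(j)}\cdot DU(M)-\swap\Big]+O(\epsilon^{j+1})\,.
\]
When $N$ is freed of derivatives, the leading term is an operator of third order acting on $M$. Its symbol is $2u\,Q^{(j)}_{abc}\,\mu^a(\mu^b\mu^c-\mu^2q^{bc})$, which is not zero. On the other hand, the right-hand side of~\eqref{eq:reduced}, including its terms in $I^2$, vanishes if $Z^a$ vanishes along the family. If instead $Z^a$ has leading term $\epsilon^iZ_{(i)}^a$, $i\geq1$, the leading term of the right-hand side is $\epsilon^i\int Z_{(i)}\cdot\omega$, which is of first order in $M$. In neither case can the two sides agree. We conclude that $Q=0$: \emph{$F$ is ultralocal in the momentum}.

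By the implicit function theorem, $P_{ab}=0$ is now equivalent to $\pi^{ab}=E^{ab}$, where $E^{ab}$ is built covariantly from the metric and vanishes at $\bar q_{ab}$. On the data $(q,E)$ the left-hand side of~\eqref{eq:reduced} vanishes. The comparison of leading terms just made shows that $Z^a$ vanishes to all orders in $\epsilon$, for any $\delta q_{ab}$. By analyticity,
\begin{equation}\label{eq:divE}
D_bE^{ab}=0\,.
\end{equation}

\subsection{The Potential}

Put $p^{ab}=\pi^{ab}-E^{ab}$, so that $Z^a=-2D_bp^{ab}$, and expand
\[
F=V+F_2+F_3+\cdots\,,\qquad \tau=\tau_0+\cdots\,,
\]
in terms homogeneous in the jet of $p^{ab}$. We define $K_{ab}=\frac12\pd F_2/\pd p^{ab}$ and write the inverse relation as $p^{cd}=\mathcal G^{abcd}K_{ab}$. We do not yet know that $p^{ab}$ is a canonical momentum. If $\{\,,\}_0$ is the bracket computed as if it were, the chain rule gives
\begin{equation}\label{eq:twist}
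\{F[N],F[M]\}=\{F[N],F[M]\}_0-\int NP\cdot B(MP)\,,\qquad B\equiv\ell_E-\ell_E^*\,.
\end{equation}
The last term and the ideal $I^2$ are at least quadratic in $p^{ab}$. The linear part of~\eqref{eq:reduced} is therefore the exact equation
\begin{equation}\label{eq:linear}
\int N\,\ell_V(2MK)-\swap=-2\int\tau_0\,\omega_c\,D_d\big(\mathcal G^{abcd}K_{ab}\big)\,,
\end{equation}
in which $K_{ab}$ is an arbitrary field.

Let $\sigma$ be the symbol of $\ell_V$, and assign the covectors $\mu$ and $\eta$ to $M$ and $K$. If $\ell_V$ had order greater than two,~\eqref{eq:linear} would give $\sigma(\mu+\eta)=\sigma(-\mu)$, and so $\sigma=0$. Thus $V$ contains at most second derivatives of the metric, and by covariance $V=\sqrt q\,v(R)$. We evaluate the left-hand side of~\eqref{eq:linear} with~\eqref{eq:parts}, and compare the coefficients of $D_dK_{ab}$ and of $K_{ab}$. The result is $G_v=-\tau_0\mathcal G$ and $D_dG_v^{abcd}=\tau_0D_d\mathcal G^{abcd}$, that is,
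\begin{equation}\label{eq:potential}
G_v=-\tau_0\,\mathcal G\,,\qquad D_d\big(\beta\,G_v^{abcd}\big)=0\,,\qquad \beta\equiv\tau_0^{-1/2}\,.
\end{equation}
In particular $G_v$ is invertible. The second equation then expresses $D_d\ln\beta$ in terms of at most three derivatives of the metric, so $\beta$ is also a function of the curvature tensor alone.

The Bianchi identity allows us to take $D_fR=\xi_f\,(\xi\wedge e')^2$ at a point. In terms of the one-form $\vartheta=\beta\,\dd v$ on the space of curvature tensors, Eqs.~\eqref{eq:potential} and~\eqref{eq:Gv} then give
\begin{equation}\label{eq:theta}
\big(\pd_{(\xi\wedge e')^2}\,\vartheta\big)\big[(\xi\wedge e)\odot(\zeta\wedge e)\big]=0
\end{equation}
for all $\xi,\zeta,e,e'$, where $\pd$ is the directional derivative and $\odot$ is the symmetrized product. Setting $\zeta=\xi$ and antisymmetrizing in $e,e'$, we see that $\dd\beta\wedge\dd v$ vanishes on the pair $(\xi\wedge e)^2$, $(\xi\wedge e')^2$. At the vacuum $\dd v$ is isotropic and non-zero, so near it $\dd v[(\xi\wedge e)^2]\neq0$ for every plane $\xi\wedge e$. The ratio of $\dd\beta$ to $\dd v$ thus has the same value on any two planes that share a line, and hence on all planes. It follows that $\dd\beta$ is proportional to $\dd v$. We can therefore write
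\[
\beta=\chi'(v)\,,\qquad \chi(0)=0\,,\quad\chi'(0)=1\,,\qquad\text{and define}\qquad W\equiv-\chi(v)\,,
\]
so that $\vartheta=-\dd W$.

It remains to identify $W$, which we do by a variant of Lovelock's argument~\cite{Lovelock}. Let $W^{(k)}$ be the $k$-th derivative of $W$ at $\bar R$, and consider the function of $2k$ covectors
\[
\Pi=W^{(k)}\big[(\xi_1\wedge e_1)^2,\dots,(\xi_k\wedge e_k)^2\big]\,.
\]
It is quadratic in each covector. It does not change when a multiple of one covector is added to another: within a pair this is evident, and between pairs it is~\eqref{eq:theta} differentiated $k-2$ times. Hence $\Pi$ vanishes on dependent covectors, and identically if $2k>n$. For $2k\leq n$, Gram--Schmidt orthogonalization and isotropy show that $\Pi$ is a constant multiple of the Gram determinant. (Orientation plays no role, since $\Pi$ is even in each covector.) The polynomial $L_k$ gives a non-zero multiple of the same determinant. Therefore $W$ is a linear combination of the $L_k(R-\bar R)$ with $2k\leq n$. As $\bar R$ has constant curvature, each of these is a combination of the $L_j(R)$ with $j\leq k$. Thus $W$ has the form~\eqref{eq:W}, with $W=0$ and $\dd W\neq0$ at $\bar R$.

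\subsection{The Canonical Shift and the Kinetic Terms}

We next show that $B=0$. The terms of~\eqref{eq:twist} quadratic in $p^{ab}$ are $-4\int NK\cdot B(MK)$ and the bracket of $V$ with $F_3$. The latter has the form~\eqref{eq:parts}. By~\eqref{eq:reduced}, the operator $M\mapsto K\cdot B(MK)$ therefore has order at most one modulo $I$.

Suppose that $B\neq0$, with order $s$ and symbol $\alpha(\zeta)=-\alpha(-\zeta)^{\rm T}$. We polarize in $p^{ab}$ and take $p_i=e_i\otimes e_i$, $i=1,2$, with covectors $\xi_i$ orthogonal to $e_i$. The symbols of elements of $I$ vanish on these arguments, because each polynomial $e_i\otimes e_i\,(\xi_i\cdot x)^l$ is the leading term of a formal solution of $D_bp^{ab}=0$. With $K_i=\mathcal G^{-1}p_i$ and $a(\zeta)=K_2\cdot\alpha(\zeta)K_1$, we find that
\[
a(\mu+\xi_1)-a(-\mu-\xi_2)
\]
has degree at most one in $\mu$. If $s\geq3$ is odd, this gives $a=0$. If $s\geq4$ is even, it gives $(\xi_1-\xi_2)\cdot\pd a/\pd\mu=0$. For $e_1$ and $e_2$ not parallel, $\xi_1-\xi_2$ is arbitrary, and again $a=0$. Since the $K_i$ span the symmetric tensors, we must have $s\leq2$.

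For the low orders we use covariance, which gives $\ell_E(\Lie_{\vec N}q)=\Lie_{\vec N}E$. By~\eqref{eq:divE} we also have $\int E\cdot\Lie_{\vec N}q=0$, and the variation of this identity gives $\ell_E^*(\Lie_{\vec N}q)=\Lie_{\vec N}E$. Thus $B(\Lie_{\vec N}q)=0$, and the polynomial $(e'\otimes e')\cdot\alpha(\zeta)(e\otimes e)$ is annihilated by $\zeta\cdot\pd/\pd e$ and by $\zeta\cdot\pd/\pd e'$. These are the raising operators for the action of $SL(2)$ on the pairs $(\zeta,e)$ and $(\zeta,e')$, and the polynomial has weight $s-2$ for each. A highest weight cannot be negative, which excludes $s<2$. For $s=2$ the polynomial is invariant under both groups. Being even in each argument, it is then symmetric in $\zeta,e,e'$. But skew-adjointness makes it antisymmetric in $e,e'$, so it vanishes. Hence $B=0$, and $E^{ab}$ is a canonical shift. From now on $p^{ab}$ is our momentum.

Consider $\tilde F=\sqrt q\,\chi(F/\sqrt q)$. Since $F$ is ultralocal, the variations of $\sqrt q$ cancel in the bracket of $\tilde F[N]$ with $\tilde F[M]$. Thus $\tilde F$ satisfies~\eqref{eq:reduced} with $\tau$ replaced by $\chi'^2\tau$, which equals one at $p^{ab}=0$. Its potential is $-\sqrt q\,W$ and it has no linear term. By~\eqref{eq:potential}, its quadratic term has $\mathcal G=G_W$. It therefore agrees with $\Hs_W(q,p)$ through second order.

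Suppose that the two first differ by a term $\Delta$ of degree $j\geq3$. Both of their brackets vanish modulo $I$, and we subtract their parts of degree $j-1$. Using~\eqref{eq:parts} and $D_dG_W^{abcd}=0$ we obtain
\[
D_d\,y^{cd}\equiv0\pmod I\,,\qquad y^{cd}\equiv G_W^{abcd}\,\frac{\pd\Delta}{\pd p^{ab}}\,.
\]
We evaluate the terms with $Dp$ on $D_fp^{ab}=\xi_fe^ae^b$, with $\xi\cdot e=0$. This shows that the linear map $\pd y/\pd p$ sends every $e\otimes e$ to a multiple of itself. The relation $(e+e')^{\otimes2}+(e-e')^{\otimes2}=2e^{\otimes2}+2e'^{\otimes2}$ forces all the multiples to be equal, so $\pd y/\pd p$ is a multiple of the identity. By the symmetry of second derivatives this multiple is independent of $p^{ab}$. As $y$ has degree $j-1\geq2$, it vanishes, and so does $\Delta$. We have shown that
\begin{equation}\label{eq:F}
F=\sqrt q\;f_0(h)\,,\qquad f_0=\chi^{-1}\,,\qquad f_0(0)=0\,,\quad f_0'(0)=1\,,
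\end{equation}
with $h$ as in~\eqref{eq:main}.

\subsection{Dependence on the Momentum Constraint}

We finally recover $\Phi$. We claim that for every $m\geq2$ there is a function $f^{(m)}(h,z)$, polynomial in $z$ and analytic in $h$, such that $f^{(m)}(h,0)=f_0(h)$ and
\[
\Psi\equiv\Hs-\sqrt q\,f^{(m)}(h,z)\in I^m\,.
\]
For $m=2$ this is~\eqref{eq:F}. Assume that it holds for some $m$. Then $\Psi$ satisfies~\eqref{eq:Jacobi}, and Eqs.~\eqref{eq:Tbracket} and~\eqref{eq:expansion} turn~\eqref{eq:Dirac} into
\begin{equation}\label{eq:induction}
\int\big(\mathcal T[f^{(m)}]-1\big)\,Z\cdot\omega+\int\big[N\ell_\psi(F\,DM)-M\ell_\psi(F\,DN)\big]\equiv0\pmod{I^m}\,.
\end{equation}
The second integral vanishes modulo $I^{m-1}$, and so the first does too. The first contains only odd powers of $Z$.

If $m$ is odd, the first integral therefore vanishes modulo $I^m$. Statement (a) of Sec.~\ref{sec:higher} gives $\psi=0$, and we take $f^{(m+1)}=f^{(m)}$.

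If $m=2l+2$, the first integral equals $\int b(h)\,z^l\,Z\cdot\omega$ modulo $I^m$, for some analytic $b$. We free $N$ of derivatives and evaluate the coefficients of the resulting polynomial in the jet of $Z^a$ at the vacuum. There $F$ and all its spatial derivatives vanish, so the second integral does not contribute, and $b(0)=0$. The quotient $b/f_0$ is thus analytic, and we may define
\[
f^{(m+1)}=f^{(m)}-\frac{b(h)}{(l+1)\,f_0(h)}\,z^{l+1}\,.
\]
The new remainder lies in $I^m$ and satisfies~\eqref{eq:Jacobi}. Its leading part $\hat\psi$ obeys
\[
\ell_{\hat\psi}(F\,DM)=\ell_\psi(F\,DM)+b(h)\,z^l\,Z\cdot DM\,,
\]
and this operator is self-adjoint by~\eqref{eq:induction}. By (a), $\hat\psi=0$, which completes the induction.

The Taylor series of $\Hs/\sqrt q$ in the jet of $Z^a$ is therefore a series $f=\sum_lf_l(h)z^l$. To see that it converges, restrict $\Hs/\sqrt q$ to a two-parameter family of jets through the vacuum, with $p^{ab}=0$ and $q_{ab}$ fixed at the point. Let the first parameter be $h=-W(R)$, which is possible since $\dd W\neq0$, and let the second be one component of $Z^a$. The restriction is analytic, and even in the second parameter, so it defines an analytic function $f(h,z)$ with the above series. The difference $\Hs-\sqrt q\,f(h,z)$ lies in every $I^m$ and hence vanishes. By~\eqref{eq:Tbracket}, $\mathcal T[f]=1$. This completes the proof of the theorem.

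\section{Applications}\label{sec:applications}

\subsection{The Field Equations}

Every solution of~\eqref{eq:PDE} has the form $f=h+O(h^2,z)$. Near the vacuum, the equations $\Hs=0$, $\Hs_a=0$ are therefore equivalent to $h=0$, $\Hs_a=0$. Moreover, $\Hs-\sqrt q\,h$ is at least quadratic in the constraints and does not affect Hamilton's equations on the constraint surface. The dynamics is thus that of a Lovelock theory. For $n=3$ only $L_0$ and $L_1$ occur in~\eqref{eq:W}, and we obtain Einstein's equations with a cosmological constant.

In particular, $\{q_{ab},H[N]\}=2NK_{ab}$ on the constraint surface. This is the embedding postulate of~\cite{HKT}, restricted to solutions. Bojowald and Duque have stressed that in modified canonical theories such a condition has to be imposed in addition to the algebra~\cite{BD}. Under assumptions 1) and 2), when the metric in~\eqref{eq:Dirac} is the canonical variable itself, it is a consequence of the algebra.

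Off the constraint surface it is not a consequence. The choice $f(0,z)=az$, with $a$ a constant, gives
\begin{equation}
\Hs=\sqrt q\,\Big[h+a\big(z-\tfrac14h^2\big)+a^2\big(\tfrac12hz-\tfrac1{12}h^3\big)+\cdots\Big]\,.
\end{equation}
When $\sqrt q\,h$ is the ADM constraint, this is a local, analytic and time-reversible constraint that obeys~\eqref{eq:Dirac} exactly and is not ultralocal. It is well known that terms quadratic in the constraints can be added without spoiling the first-class property~\cite{FM}. The theorem identifies those that leave the brackets themselves unchanged.

\subsection{Ultralocal Constraints}

If $\Hs$ is ultralocal, then $f_z=0$, and~\eqref{eq:PDE} gives $f=h$. In this case the condition $\Hs=0$ in assumption 2) is not needed. It can be arranged by adding a constant multiple of $\sqrt q$, which does not change the bracket of ultralocal constraints. If $\Hs$ is also even in the momentum, the remaining condition $\{q_{ab},H[1]\}=0$ is automatic, and $E^{ab}=0$.

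Hence \emph{every ultralocal, time-reversible solution of~\eqref{eq:Dirac} that satisfies 1) and is analytic near constant-curvature data with $\pi^{ab}=0$ is a Lovelock constraint}. For $n=3$ this is the HKT theorem for local analytic constraints. For $n>3$ it is the converse of the result of Teitelboim and Zanelli.

\subsection{Polynomial Constraints}

Suppose that $\Hs$ satisfies 1) and 2) and is a polynomial, of any degree, in $\pi^{ab}$ and its derivatives. Then $f=\sum_{l\leq d}f_l(h)z^l$ with $f_d\neq0$. If $d\geq1$, the coefficient of $z^{2d}$ in~\eqref{eq:PDE} gives $f_d'=0$. The coefficient of $z^{2d-1}$ then gives $d(1-2d)f_d^2=0$, which is impossible. Hence $f=h$.

It follows that $K_{ab}=\frac12\pd\Hs/\pd\pi^{ab}$ is a polynomial in the momentum. Let $L_k$ be the highest term of $W$. For the metric $\bar q_{ab}$ and $K_{ab}=\kappa\,\bar q_{ab}$, Eq.~\eqref{eq:piW} is a polynomial of degree $2k-1$ in $\kappa$, and it has a polynomial inverse only if $k=1$. Therefore, \emph{in every dimension $n\geq3$, the only polynomial solutions are}
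\begin{equation}
\Hs=\frac{1}{c_1\sqrt q}\Big(p_{ab}p^{ab}-\frac{(p^a{}_a)^2}{n-1}\Big)-\sqrt q\,\big(c_1L_1+c_0\big)\,,\qquad p^{ab}=\pi^{ab}-E^{ab}\,.
\end{equation}
This is the ADM constraint, with Newton's constant and the cosmological constant fixed by $c_1$ and $c_0$. Both its ultralocality and its quadratic dependence on the momentum have been derived from the algebra.

\subsection{The Role of the Hypotheses}

Without ultralocality, the requirement that the vacuum solve the constraint cannot be omitted. Let $\rho$ be \emph{any} positive analytic scalar density built from a finite jet of the metric, and put
\[
\Hs=\rho\;y(\zeta)\,,\qquad \zeta=\frac{q^{ab}\Hs_a\Hs_b}{2\rho^2}\,,\qquad
y'=\frac{2}{y+\sqrt{y^2-8\zeta}}\,,\quad y(0)=1\,.
\]
The computation~\eqref{eq:Tbracket} applies with $u^a=y'Z^a/\rho$ and with $C_N$ a functional of the metric alone. The bracket is $\int y'(y-2\zeta y')\,Z\cdot\omega=\int Z\cdot\omega$. Thus every positive potential extends to a representation of the algebra near $\Hs_a=0$, although the constraints then have no solutions.

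Our classification is local in the space of jets, and it concerns analytic constraints with finitely many derivatives and no matter fields. It does not cover constraints that are non-local in the metric, or theories that have solutions but no vacuum of the kind considered here. Nor does it contain the results of~\cite{FM,GS}, which treat a narrower class of constraints but leave the algebra unspecified.

\end{document}
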